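\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Rq}[theo]{Remark}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\title{Sharp restricted invertibility and paving in $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal size of the submatrix in the nearly isometric form of the Bourgain--Tzafriri restricted invertibility theorem on $\ell_p$, $1<p<\infty$. A matrix with zero diagonal and norm at most one on $\ell_p^n$ has a principal submatrix of norm at most $\e$ on $c_p\e^{\min(p,p')}n$ coordinates. If the coordinates carry arbitrary weights, the proportion becomes $c_p\e^2$, whatever the value of $p$. Both orders are sharp. It follows that paving on $\ell_p$ requires at least $c_p\e^{-2}$ blocks in general. Finally, we show that for symmetric matrices $\e^{-\min(p,p')-o(1)}$ blocks suffice in every dimension, and that this exponent is optimal.
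\end{abstract}

\section{Introduction}

Let $T$ be a real $n\times n$ matrix acting on $\ell_p^n$. The restricted invertibility problem in $\ell_p$ asks for a large principal submatrix of $T$ which is close to its own diagonal, and therefore invertible when that diagonal is large. After subtracting the diagonal, it takes the following form. If $T$ has zero diagonal and norm at most one, what proportion of the coordinates can be kept so that the norm drops to $\e$?

Throughout, $\|\cdot\|_p$ stands for the $\ell_p$ norm of a vector and for the operator norm of a matrix on $\ell_p^n$. We write $p'$ for the conjugate exponent, and
$$p_*=\min(p,p'),\qquad p^*=\max(p,p').$$
For $\sigma\subset[n]=\{1,\dots,n\}$, we denote by $R_\sigma$ the coordinate projection, and we set $T_\sigma=R_\sigma TR_\sigma$ and $w(\sigma)=\sum_{i\in\sigma}w_i$.

The subject begins with the following result of \cite{BT87}.

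\begin{theoA}[Bourgain--Tzafriri]
Let $1\leqslant p\leqslant\infty$ and $M\geqslant1$. There is $c=c(p,M)>0$ such that every $n\times n$ matrix with unit diagonal and $\|T\|_p\leqslant M$ has an invertible principal submatrix of order at least $cn$ whose inverse has norm at most $1/c$ on $\ell_p$.
\end{theoA}

Bourgain and Tzafriri went on to study the formulation with zero diagonal in \cite{BT89,BT91}. The optimal proportion is of order $\e^2$ for $p=2$, and of order $\e$ for $p=1,\infty$; see \cite{BHKW,BT91}. To our knowledge, its order has not been determined for any other $p$.

In Hilbert space the quantitative theory is much more advanced. Spielman and Srivastava \cite{SS} obtained sharp estimates with a barrier argument. Youssef \cite{Y} then showed that each column may be given its own normalization.

\begin{theoB}[Youssef]
Let $U$ be an $n\times m$ matrix, let $D$ be diagonal with nonzero entries $\alpha_1,\dots,\alpha_m$, and let $\e\in(0,1)$. There is a set $\sigma$ of at least $\lfloor(1-\e)^2\|U\|_{\rm HS}^2/\|U\|_2^2\rfloor$ indices such that the matrix with columns $Ue_j/\alpha_j$, $j\in\sigma$, has smallest singular value at least $\e\|U\|_{\rm HS}/\|D\|_{\rm HS}$.
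\end{theoB}

In \cite{Y}, the matrix $D$ is chosen from the geometry of the problem, namely from the weights of a John decomposition. The same paper gives a new proof of the theorem of Kashin and Tzafriri: for $1/m\leqslant\lambda\leqslant1/4$, some set of at least $\lambda m$ columns of $U$ has norm at most $C(\sqrt\lambda\,\|U\|_2+\|U\|_{\rm HS}/\sqrt m)$.

A similar normalization appears here in $\ell_p$. We prove a selection theorem with a two-term bound of Kashin--Tzafriri type in which the diagonal normalization is free, and we then choose the normalization from the matrix $(t_{ij}^2)$. The barrier argument is spectral, while ours is probabilistic. Our main result is the following.

\begin{theo}\label{main}
Let $1<p<\infty$, $p\neq2$. There is $c_p>0$ such that the following holds for every $\e\in(0,1)$ and every $n\times n$ matrix $T$ with zero diagonal and $\|T\|_p\leqslant1$.
\begin{enumerate}
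\item[(i)] There is $\sigma\subset[n]$ with $\|T_\sigma\|_p\leqslant\e$ and
$$|\sigma|\geqslant c_p\,\e^{p_*}n .$$
\item[(ii)] For all positive weights $w_1,\dots,w_n$, there is $\sigma\subset[n]$ with $\|T_\sigma\|_p\leqslant\e$ and
$$w(\sigma)\geqslant c_p\,\e^{2}\,w([n]).$$
\end{enumerate}
For every $\e$, both estimates are optimal up to the value of $c_p$.
\end{theo}

Thus weights change the exponent, which does not happen for $p=1,2,\infty$. If $T$ has unit diagonal and $\|T\|_p\leqslant M$, then (i) applied to $(T-I)/2M$ gives a principal submatrix of order at least $c_p(\e/2M)^{p_*}n$ which is within $\e$ of the identity. This is a quantitative form of Theorem~A, with inverse of norm at most $1/(1-\e)$.

Section 2 contains the proof of the two estimates, and Section 3 the examples showing that they are sharp. In Section 4 we turn to the paving problem. We determine the order of its fractional version for arbitrary matrices, and the optimal exponent of the number of blocks for symmetric matrices.

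\section{Proof of Theorem \ref{main}}

Since $\|T_\sigma\|_p=\|(T^t)_\sigma\|_{p'}$, we may assume that $1<p<2$. We put $q=p'$.

Random selection, symmetrization and exhaustion go back, in this context, to Bourgain and Tzafriri \cite{BT87,BT91}. The point here is to apply them to a distributional inequality which is stable under random sums and can be integrated without loss. With $s=(1+p)/2$, set
$$\varphi(t)=\min(t^2,1),\qquad \psi(t)=\min(t^2,|t|^s).$$
Since $s<p<2$, there are finite constants $a_p,a_p'$ with
\begin{equation}\label{integrals}
\int_0^\infty\varphi(t/\theta)\,p\theta^{p-1}d\theta=a_p|t|^p,\qquad
\int_0^\infty\psi(t/\theta)\,p\theta^{p-1}d\theta=a'_p|t|^p .
\end{equation}
Below, $(\chi_i)$ are independent uniform signs. Both $\varphi$ and $\psi$ are concave functions of $t^2$ which vanish at $0$. Hence
\begin{equation}\label{subadd}
\E\,\varphi\Big(\sum_l\chi_lt_l\Big)\leqslant\sum_l\varphi(t_l),\qquad
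\E\,\psi\Big(\sum_l\chi_lt_l\Big)\leqslant\sum_l\psi(t_l).
\end{equation}
We also recall the contraction principle (see \cite[Section 4.5]{LT}, and \cite{MZ} for this form). As $\varphi$ is $2$-Lipschitz, for real functions $h,u_1,\dots,u_n$ on any set and numbers $\alpha_i\geqslant0$,
\begin{equation}\label{contraction}
\E\sup\Big[h+\sum_i\chi_i\alpha_i\varphi(u_i)\Big]\leqslant\E\sup\Big[h+2\sum_i\chi_i\alpha_iu_i\Big].
\end{equation}

Here is the normalized selection theorem. The weights $\nu_j$ are arbitrary, and they do not appear in the norm estimate.

\begin{prop}\label{selection}
Let $A=(a_{ij})$ be an $n\times n$ matrix with zero diagonal. Let $\nu_1,\dots,\nu_n,\beta>0$ and $\delta,\eta\in(0,1)$ be such that
\begin{equation}\label{hyp}
\delta\sum_i a_{ij}^2\,(\nu_i/\nu_j)^{2/q}\leqslant\beta^2\qquad\text{for every }j.
\end{equation}
Let $S\subset[n]$ contain each index independently with probability $\delta$. Then there is $\sigma\subset S$, depending on $S$, such that $\E\,\nu(S\setminus\sigma)\leqslant\eta\,\delta\,\nu([n])$ and
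$$\|R_\sigma Ax\|_p\leqslant C(p,\eta)\big(\delta^{1/p}\|Ax\|_p+\beta\|x\|_p\big)$$
for every $x$ supported in $\sigma$.
\end{prop}

By homogeneity we take $\beta=1$. Let
$$D={\rm diag}(\nu_j^{1/p}),\qquad \widetilde A=D^{-1}AD,\qquad k_{ij}=a_{ij}(\nu_i/\nu_j)^{1/q}.$$
For all vectors $f$ and $g$,
\begin{equation}\label{adjoint}
\|Df\|_p^p=\sum_j\nu_j|f_j|^p,\qquad
\sum_i\nu_ig_i(\widetilde Af)_i=\sum_j\nu_jf_j\sum_ik_{ij}g_i .
\end{equation}
Write $V_j(W)=\sum_{i\in W}k_{ij}^2$, so that $\E V_j(S)\leqslant1$ by (\ref{hyp}). Fix $\lambda\geqslant1$, to be chosen later, and let
$$G=\{j\in S:\ V_j(S)\leqslant\lambda\}.$$
As $k_{jj}=0$, the variable $V_j(S)$ is independent of the event $j\in S$. Markov's inequality gives
\begin{equation}\label{markov}
\E\,\nu(S\setminus G)\leqslant\lambda^{-1}\delta\,\nu([n]).
\end{equation}
Define
$$H(f)=\delta\sum_i\nu_i\varphi\big((\widetilde Af)_i\big)+3\lambda^2\sum_j\nu_j\psi(f_j)$$
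and
$$F(S)=\sup_{{\rm supp}f\subset G}\Big[\sum_{i\in S}\nu_i\varphi\big((\widetilde Af)_i\big)-H(f)\Big].$$

\begin{lem}\label{expect}
We have $\E F(S)\leqslant C_1\lambda^{-1}\delta\,\nu([n])$, where $C_1$ depends only on $p$.
\end{lem}

\begin{proof}
Let $S'$ be an independent copy of $S$, and let $\xi,\xi'$ be the indicator vectors of $S,S'$. Put $W=S\cup S'$ and $v_j=1+V_j(W)$, and write $\E'$ for the expectation over $S'$. For $j\in G$ we have $\E'v_j\leqslant\lambda+2\leqslant3\lambda$. Moreover $\psi(\sqrt v\,t)\leqslant v\psi(t)$ for $v\geqslant1$. Since $\E'\xi_i'=\delta$ and $G\subset W$, it follows that
$$F(S)\leqslant\E'\sup_{{\rm supp}f\subset W}\Big[\sum_i\nu_i(\xi_i-\xi'_i)\varphi\big((\widetilde Af)_i\big)-\lambda\sum_j\nu_j\psi(\sqrt{v_j}f_j)\Big].$$

Exchanging $\xi_i$ and $\xi_i'$ changes neither $W$ nor $\zeta_i=|\xi_i-\xi'_i|$. After taking expectations, we may therefore replace $\xi_i-\xi'_i$ by $\chi_i\zeta_i$. By (\ref{contraction}) and (\ref{adjoint}),
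$$\E F(S)\leqslant\E\sum_{j\in W}\nu_j\sup_{u\in\mathbb R}\big[Z_ju-\lambda\psi(u)\big],\qquad
Z_j=\frac{2}{\sqrt{v_j}}\sum_i\chi_i\zeta_ik_{ij}.$$

Considering the two branches of $\psi$ separately, we see that the supremum is at most
$$\max\big(Z_j^2/\lambda,\ |Z_j|^{s'}\lambda^{1-s'}\big)\leqslant\lambda^{-1}\big(Z_j^2+|Z_j|^{s'}\big),$$
because $s'>2$. Conditionally on $S$ and $S'$, the variable $Z_j$ is a sum of random signs with variance at most $4$. Khintchine's inequality bounds its moments of order $2$ and $s'$ in terms of $p$ alone. Since $\E\,\nu(W)\leqslant2\delta\nu([n])$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{selection}]
Fix $S$. Call a pair $(B,f)$ \emph{bad} if $B\subset S$, $f$ is supported in $G$, $|(\widetilde Af)_i|\geqslant1$ for all $i\in B$, and $\nu(B)>4H(f)$. Take a maximal family of bad pairs $(B_l,f^l)$ with the sets $B_l$ pairwise disjoint, and let $B^*=\bigcup_lB_l$.

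Put $f=\sum_l\chi_lf^l$. If $i\in B_l$, then $|(\widetilde Af)_i|\geqslant1$ for at least one of the two values of $\chi_l$, whatever the other signs are. Also $\E H(f)\leqslant\sum_lH(f^l)\leqslant\nu(B^*)/4$ by (\ref{subadd}). Averaging over the signs yields
$$F(S)\geqslant\tfrac12\nu(B^*)-\tfrac14\nu(B^*)=\tfrac14\nu(B^*).$$
Let $\sigma=G\setminus B^*$ and $\lambda=(1+4C_1)/\eta$. By (\ref{markov}) and Lemma \ref{expect}, $\E\,\nu(S\setminus\sigma)\leqslant\eta\delta\nu([n])$.

By maximality, every $f$ supported in $\sigma$ satisfies
$$\nu\big(\{i\in\sigma:\ |(\widetilde Af)_i|\geqslant\theta\}\big)\leqslant4H(f/\theta)\qquad\text{for all }\theta>0.$$
Integrate against $p\theta^{p-1}d\theta$ and use (\ref{integrals}). With $x=Df$, we obtain
$$\|R_\sigma Ax\|_p^p\leqslant4a_p\,\delta\|Ax\|_p^p+12a'_p\lambda^2\|x\|_p^p .\qedhere$$
\end{proof}

We now deduce Theorem \ref{main} by making two different choices of the normalization.

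\begin{proof}[Proof of {\rm(ii)}]
Define $(Mu)_j=\sum_it_{ij}^2u_i$. If $u_i=y_i^2$, then Jensen's inequality gives
$$\sum_j(Mu)_j^{q/2}\leqslant\E\big\|T^t(\chi_iy_i)_i\big\|_q^q\leqslant\sum_iu_i^{q/2}.$$
As $M$ has nonnegative entries, $\|M\|_{q/2}\leqslant1$. We change the density, in the spirit of Johnson and Jones \cite{JJ}, by means of the iteration of Rubio de Francia. With $u_i=w_i^{2/q}$, set
$$\omega=\sum_{k\geqslant0}2^{-k}M^ku,\qquad \nu_i=\omega_i^{q/2}.$$
Then $\nu_i\geqslant w_i$, $\nu([n])\leqslant2^{q/2}w([n])$ and $M\omega\leqslant2\omega$ coordinatewise. The last inequality is (\ref{hyp}) for $A=T$ and $\beta^2=2\delta$.

Apply Proposition \ref{selection} with $\eta=2^{-1-q/2}$. Then
$$\E\,w(\sigma)\geqslant\E\,w(S)-\E\,\nu(S\setminus\sigma)\geqslant\tfrac12\delta\,w([n]),$$
and always $\|T_\sigma\|_p\leqslant C(\delta^{1/p}+\sqrt{2\delta})\leqslant3C\sqrt\delta$. It remains to take $\delta$ to be a small multiple of $\e^2$.
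\end{proof}

\begin{proof}[Proof of {\rm(i)}]
Each column of $T$ has $\ell_p$ norm at most one, so at least half of the rows satisfy $\sum_j|t_{ij}|^p\leqslant2$. Passing to the corresponding principal submatrix, we may assume that all of them do.

Let $\beta=(8\delta)^{1/p}$ and write $T=A+B$, where $A$ contains the entries of modulus at most $\beta$. Then $\delta\sum_ia_{ij}^2\leqslant\delta\beta^{2-p}\leqslant\beta^2$. Let $\sigma_0\subset S$ be given by Proposition \ref{selection} for $A$, with $\nu_j=1$ and $\eta=1/4$.

The matrix $B$ has at most $1/(8\delta)$ nonzero entries in each column, and at most $1/(4\delta)$ in each row. Let $d_i$ be the number of $j\in S$ with $b_{ij}\neq0$. Given that $j\in S$, we have $\E d_i\leqslant2$ for every $i$. Hence each of the events
$$b_{ij}\neq0\ \text{ for some }i\in S,\qquad\qquad\sum_i|b_{ij}|^pd_i>16$$
has conditional probability at most $1/8$. Let $\sigma$ consist of those $j\in\sigma_0$ for which neither event occurs. Then $\E|\sigma|\geqslant\delta n/2$ and $T_\sigma=A_\sigma$.

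If $x$ is supported in $\sigma$, H\"older's inequality gives
$$\|Bx\|_p^p\leqslant\sum_id_i^{p-1}\sum_j|b_{ij}|^p|x_j|^p\leqslant16\|x\|_p^p ,$$
so that $\|Ax\|_p\leqslant17\|x\|_p$. Therefore $\|T_\sigma\|_p\leqslant C(17\delta^{1/p}+\beta)\leqslant25C\delta^{1/p}$. We conclude by taking $\delta$ to be a small multiple of $\e^p$.
\end{proof}

\section{Optimality of the estimates}

We continue to assume $1<p<2$ and $q=p'$, the other case following by transposition. The first example is classical for $p=2$.

\begin{prop}\label{hadamard}
For every $\e\in(0,1)$ there is a symmetric matrix $T$ with zero diagonal and $\|T\|_p\leqslant1$ such that $\|T_\sigma\|_p\leqslant\e$ implies $|\sigma|\leqslant5\e^{p_*}n$.
\end{prop}

\begin{proof}
Take a symmetric Hadamard matrix of order $n\geqslant\e^{-p}$. Its norm is $n$ on $\ell_1$ and $\sqrt n$ on $\ell_2$, hence at most $n^{1/p}$ on $\ell_p$. Delete its diagonal and divide by $2n^{1/p}$ to obtain $T$. Each column of $T_\sigma$ with index in $\sigma$ has $\ell_p$ norm $(|\sigma|-1)^{1/p}/(2n^{1/p})$. Thus $|\sigma|\leqslant1+(2\e)^pn\leqslant5\e^pn$.
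\end{proof}

\begin{prop}\label{tower}
For every $\e\in(0,1)$ there are a matrix $T$ with zero diagonal and $\|T\|_p\leqslant1$, and positive weights $w_i$, such that $\|T_\sigma\|_p\leqslant\e$ implies $w(\sigma)\leqslant8p^*\e^2\,w([n])$.
\end{prop}

\begin{proof}
Fix an integer $m\geqslant\e^{-2}$. Let $\Omega_1$ be a single point, and for $2\leqslant l\leqslant m$ let
$$\Omega_l=\{-1,1\}^{\Omega_1\sqcup\dots\sqcup\Omega_{l-1}}.$$
Identify $[n]$ with $\Omega_1\sqcup\dots\sqcup\Omega_m$, and put $w_i=1/|\Omega_k|$ for $i\in\Omega_k$. Each $\Omega_k$ is then a probability space, and $w([n])=m$. Define an operator $U$ on $L_q(w)$ by
$$(Uy)(\omega)=\sum_{k<l}\frac{1}{\sqrt{qm|\Omega_k|}}\sum_{i\in\Omega_k}\omega_iy_i\qquad(\omega\in\Omega_l).$$
Its diagonal is zero. By Khintchine's inequality,
$$\|Uy\|_{L_q(\Omega_l)}\leqslant\Big(\frac1m\sum_k\|y\|_{L_2(\Omega_k)}^2\Big)^{1/2}\leqslant m^{-1/q}\|y\|_{L_q(w)} .$$
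Summing the $q$-th powers over $l$, we see that $U$ is a contraction. A diagonal isometry identifies $L_q(w)$ with $\ell_q^n$, and we let $T$ be the transpose of the resulting matrix.

Let $\sigma\subset[n]$, $d_k=w(\sigma\cap\Omega_k)$ and $d=w(\sigma)$. If $d<4$ there is nothing to prove. Otherwise, let $y$ consist of independent random signs on $\sigma$ and zeros elsewhere. Then $\|y\|_{L_q(w)}^q=d$, and by Jensen's inequality
$$\E\|R_\sigma Uy\|_{L_q(w)}^q\geqslant\sum_ld_l\Big(\frac1{qm}\sum_{k<l}d_k\Big)^{q/2}\geqslant\frac d4\Big(\frac{d}{2qm}\Big)^{q/2}.$$
For the last step, note that $d_k\leqslant1$, so the indices $l$ with $\sum_{k<l}d_k\geqslant d/2$ carry mass at least $d/2-1\geqslant d/4$. Hence $\|T_\sigma\|_p^2\geqslant d/(8qm)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Paving in $\ell_p$}

An \emph{$\e$-paving} of $T$ on $\ell_p$ is a partition of $[n]$ into sets $\sigma$, called blocks, with $\|T_\sigma\|_p\leqslant\e$. For $p=2$, bounding the number of blocks independently of $n$ is equivalent to the Kadison--Singer problem. This was achieved in \cite{MSS}, and the order below can be found in \cite{RS}.

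\begin{theoC}[Marcus--Spielman--Srivastava, Ravichandran--Srivastava]
Every matrix with zero diagonal and $\|T\|_2\leqslant1$ has an $\e$-paving on $\ell_2$ with at most $C\e^{-2}$ blocks, and this order is optimal.
\end{theoC}

Paving for other matrix norms was considered in \cite{BHKW}, and Schechtman \cite{Sch} obtained it for the Schatten norms with $2<p<\infty$. The survey \cite{Bow} records the case of the $\ell_p$ operator norms as open. We are interested here in the optimal number of blocks, which turns out to depend on whether $T$ is symmetric.

\subsection{The nonsymmetric case}

\begin{coro}\label{fractional}
Let $1<p<\infty$, $p\neq2$, and $\e\in(0,1)$.
\begin{enumerate}
\item[(i)] If $T$ has zero diagonal and $\|T\|_p\leqslant1$, there is a random set $\sigma$ which always satisfies $\|T_\sigma\|_p\leqslant\e$ and contains each index with probability at least $c_p\e^2$. In particular, $T$ has an $\e$-paving with at most $1+c_p^{-1}\e^{-2}\log n$ blocks.
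\item[(ii)] For some such $T$, every random set satisfying $\|T_\sigma\|_p\leqslant\e$ contains some index with probability at most $8p^*\e^2$, and every $\e$-paving has at least $\e^{-2}/(8p^*)$ blocks.
\end{enumerate}
\end{coro}

\begin{proof}
By continuity, Theorem \ref{main}(ii) holds for nonnegative weights. The minimax theorem then gives the random set. More than $c_p^{-1}\e^{-2}\log n$ independent copies of it cover $[n]$ with positive probability. Part (ii) follows from Proposition \ref{tower} by averaging with respect to $w$.
\end{proof}

\subsection{The symmetric case}

Symmetric matrices need fewer blocks, and for them we can also remove the dependence on $n$. The proof only uses that $T$ and $T^t$ are both bounded. It therefore also covers convolution operators on finite abelian groups.

\begin{theo}\label{paving}
Let $1<p<\infty$, $p\neq2$, and $\gamma>0$. If $T$ has zero diagonal, $\|T\|_p\leqslant1$ and $\|T^t\|_p\leqslant1$, then for every $\e\in(0,1)$ it has an $\e$-paving on $\ell_p$ with at most
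$$C(p,\gamma)\,\e^{-p_*-\gamma}$$
blocks. The exponent $p_*$ cannot be lowered, even for symmetric matrices.
\end{theo}

The last assertion follows from Proposition \ref{hadamard}. For the first, we may again assume $1<p<2$. The plan is to approximate $Tx$ by a combination of few pieces of columns, each piece having its own multiple, and to find a partition which is well distributed with respect to all such combinations.

Fix $\delta\in(0,1/4]$ and let $\mu=\lceil e/\delta\rceil$. A \emph{test} is a pair $(P,c)$, where $P$ is a set of indices and $c\geqslant0$. A set $S$ \emph{passes} it if
$$|S\cap P|\leqslant\delta|P|+c+\log\mu .$$
The \emph{load} of a countable family of tests is $\max_i\sum_{(P,c):\,i\in P}e^{-c}$. The next lemma is a form of the local lemma. Its proof is the counting argument of Rosenfeld \cite{Ros} and Wanless--Wood \cite{WW}.

\begin{lem}\label{local}
Given a family of tests of load at most $3$ on a finite set, there is a partition into at most $16/\delta$ sets, each of which passes all the tests.
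\end{lem}

\begin{proof}
Call $W$ forbidden if $W\subset P$ and $|W|>\delta|P|+c+\log\mu$ for some test $(P,c)$. Then $|W|\geqslant2$ and
$$\mu^{-|W|}\leqslant\delta^{|W|}e^{-|W|}\leqslant\delta^{|W|}e^{-\delta|P|-c}/\mu .$$
Since $\sum_{W\subset P}\delta^{|W|}\leqslant e^{\delta|P|}$, the sum of $\mu^{-|W|}$ over the forbidden sets containing a given point is at most $3/\mu$.

Let $N(Y)$ be the number of colorings of $Y$ with $4\mu$ colors in which no forbidden set is monochromatic. We prove by induction on $|Y|$ that $N(Y\cup\{i\})\geqslant\mu N(Y)$ for $i\notin Y$. These colorings of $Y$ have $4\mu N(Y)$ extensions to $i$. An extension in which a given forbidden set $W\ni i$ is monochromatic is determined by its restriction to $Y$ with $|W|-2$ points of $W$ removed. By induction, there are at most $\mu^{2-|W|}N(Y)$ such extensions. So at least $(4\mu-3\mu)N(Y)$ extensions remain. Finally, $4\mu\leqslant16/\delta$.
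\end{proof}

\begin{prop}\label{flat}
There are $C_p\geqslant1$ and $\tau=\tau(p,\delta)>0$ with the following property. Suppose that $\|T\|_p\leqslant1$, $\|T\|_2\leqslant1$ and $|t_{ij}|\leqslant\tau$ for all $i,j$. Then there is a family of tests of load at most $1$ such that every set $S$ passing them satisfies
$$\|R_ST\|_p\leqslant C_p\,\delta^{1/p}.$$
\end{prop}

We first construct the tests. Write $T=T_1+\dots+T_K$, where $T_k$ contains the entries with modulus in $(\tau^{k+1},\tau^k]$. Set
$$\Delta=\tau^{-4},\qquad L=\tau^{-(2-p)/2},$$
and take $\tau$ so small that $\Delta\geqslant32/\delta$. Each row and each column of $T_k$ has at most $\Delta^k$ nonzero entries. Each column of $T_k$ has squared Euclidean norm at most $\tau^{k(2-p)}=L^{-2k}$.

A \emph{configuration} is a sequence $z=(z_1,\dots,z_K)$ of vectors in $\mathbb Z^n$. We attach to it vectors $b_{K+1}=0,b_K,\dots,b_1$. The vector $b_k$ is obtained from
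$$b_{k+1}+L^kT_kz_k$$
by replacing the coordinates of modulus at most $4^{1-k}$ with $0$. Let $P_k(z)$ be the support of $b_k$, and put
$$c(z)=12\log\Delta\sum_kk\|z_k\|_1+\sum_{k\geqslant2}\Delta^{-2k}|P_k(z)| .$$

An \emph{atom} of $z$ is a pair $(j,k)$ with $z_k(j)\neq0$. Its \emph{level} is $k$, its \emph{value} is $z_k(j)$, and its \emph{footprint} is the support of the $j$-th column of $T_k$. Two atoms of levels $k\leqslant k'$ are \emph{linked} if their footprints share a row $i$ such that $b_l(i)\neq0$ for all $k<l\leqslant k'$.

Our tests are the pairs $(P_1(z),c(z))$, where $z\neq0$ and the atoms of $z$ form a connected graph. Bilu and Linial \cite{BL} used connected witnesses in a similar way for graphs of bounded degree.

\begin{lem}\label{components}
\begin{enumerate}
\item[(a)] Let $z^1,\dots,z^m$ be the restrictions of $z$ to its connected components. Then each $z^h$ is connected, and each $P_k(z)$ is the disjoint union of the sets $P_k(z^h)$.
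\item[(b)] The family of tests has load at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix a row $i$. Split $\{1,\dots,K\}$ into intervals by cutting between $l-1$ and $l$ whenever $b_l(i)=0$. The atoms whose levels lie in one interval and whose footprints contain $i$ are pairwise linked. If there are any, they belong to a single component, the owner of the interval.

On each interval, the numbers $b_l(i)$ are computed from the initial value $0$ using these atoms only. By downward induction on $l$, the number $b_l(i)$ for $z^h$ equals the one for $z$ if $z^h$ owns the interval containing $l$, and is zero otherwise. This gives the disjoint union. It also shows that the links inside a component are preserved.

(b) Fix a row $i_0$. We describe a random procedure which outputs each connected $z$ with $i_0\in P_1(z)$ with probability at least $e^{-c(z)}$. This will prove (b). The procedure reveals atoms, in stages $k=K,\dots,1$. It aborts if it selects an atom already revealed, or if it falls on probability left unassigned below.

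During stage $k$, a \emph{walk} from a row $i$ proceeds as follows. Choose a level $l\leqslant k$ with probability $2^{-l}$. Choose a column $j$ with $T_l(i,j)\neq0$, each with probability $\Delta^{-l}$, and a nonzero integer $a$ with probability $2^{-|a|-1}$. Reveal the atom $(j,l)$ with value $a$. Then stop with probability $1/2$, or continue from a row in the footprint of this atom, each with probability $\Delta^{-l}/2$.

Stage $k$ starts with a list consisting of $i_0$, the rows of $P_{k+1}$, and the footprints of the revealed atoms of level at most $k$. Here $P_{k+1}$ is computed from the revealed atoms of level greater than $k$. While the list is nonempty, remove its first row. With probability $\pi_k=\Delta^{-2k-2}/2$, start a walk from this row and append to the list the footprints of the atoms it reveals.

Now fix a connected $z$ with $i_0\in P_1(z)$. A \emph{chain} from a row $i$ is a sequence of distinct unrevealed atoms of $z$ such that the first footprint contains $i$, consecutive footprints intersect, and the last atom has level $k$. Consider an execution in which a walk is started exactly when there is a chain from the current row. The walk follows such a chain, with the values of $z$.

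We claim that all atoms of level at least $k$ have been revealed at the end of stage $k$. By induction, this holds for the levels above $k$. A walk from $i$ puts $i$ back on the list, so at the end of the stage there is no chain from any row that has been listed.

Suppose that an atom of level $k$ is still unrevealed. Some footprint contains $i_0$, and $z$ is connected. So this atom is joined, through unrevealed atoms, to an unrevealed atom $\alpha$ which either has $i_0$ in its footprint or is linked at some row $i$ to a revealed atom $\alpha'$. In the second case $i$ has been listed. This is clear if $\alpha'$ has level at most $k$; otherwise $b_{k+1}(i)\neq0$ by the definition of a link. In both cases there is a chain from a listed row, a contradiction. Thus the execution outputs $z$.

Let $N\geqslant1$ be the number of atoms of $z$. At most $1+|P_{k+1}(z)|+\Delta^kN$ rows are examined in stage $k$, counted with repetition, and $1-\pi_k\geqslant\exp(-\Delta^{-2k-2})$. The decisions not to start a walk therefore contribute a factor at least
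$$\exp\Big(-\frac N2-\sum_{k\geqslant2}\Delta^{-2k}|P_k(z)|\Big).$$
An atom of level $l$ and value $a$ contributes at least $2^{-l-|a|-2}\Delta^{-2l}$ within its walk. If it is the last atom of the walk, we also charge to it the factor $\pi_l\geqslant\Delta^{-5l}$ for starting the walk. Since
$$e^{-1/2}\,2^{-l-|a|-2}\Delta^{-7l}\geqslant\Delta^{-12\,l|a|},$$
the execution has probability at least $e^{-c(z)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
Let $S$ pass all the tests. Put $\delta_1=\delta$ and $\delta_k=\Delta^{-2k}$ for $k\geqslant2$, so that $\sum_k\delta_k\leqslant1$ and $\delta_k\leqslant32^{1-k}\delta$. Each component has at least one atom, and $\mu\leqslant\Delta$. By Lemma \ref{components}(a), every configuration therefore satisfies
\begin{equation}\label{passes}
|S\cap P_1(z)|\leqslant\sum_k\delta_k|P_k(z)|+13\log\Delta\sum_kk\|z_k\|_1 .
\end{equation}

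Given $v\in\mathbb R^n$, we choose $z$ by Maurey's empirical method \cite{Pis}. Let the $z_k(j)$ be independent, where $z_k(j)$ is $v_j/L^k$ rounded up or down to an integer at random, with mean $v_j/L^k$. Then $\E|z_k(j)|=|v_j|/L^k$, and the variance of $z_k(j)$ is at most $|v_j|/L^k$. So $r_k=T_k(L^kz_k-v)$ satisfies $\E\|r_k\|_2^2\leqslant L^{-k}\|v\|_1$. Let $E$ be the set of rows $i$ with $|r_k(i)|>4^{-k}$ for some $k$. We have
\begin{equation}\label{errors}
\E|E|\leqslant\sum_k(16/L)^k\|v\|_1,\qquad\E\|z_k\|_1=L^{-k}\|v\|_1 .
\end{equation}

Let $i\notin E$ and $y_k=\sum_{l\geqslant k}(T_lv)(i)$. Adding the errors due to rounding and to truncation gives
$$|b_k(i)-y_k|\leqslant\sum_{l\geqslant k}(4^{-l}+4^{1-l})=\tfrac{20}3\,4^{-k}.$$
In particular, $|(Tv)_i|>2$ implies $i\in P_1(z)$. If $i\in P_k(z)$, there is no truncation at level $k$. The error is then at most $\frac83\,4^{-k}$, so $|y_k|>4^{-k}$.

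Now $y_k=(Tv)_i-\sum_{l<k}(T_lv)(i)$, and the matrix $\sum_{l<k}T_l$ has norm at most $\Delta^k$ on $\ell_1$. Hence
$$|P_k(z)|\leqslant|E|+\big|\{i:|(Tv)_i|>4^{-k}/2\}\big|+2(4\Delta)^k\|v\|_1 ,$$
where the last term is absent for $k=1$. The middle term is at most $4\cdot16^k\sum_i\varphi((Tv)_i)$. We insert these bounds in (\ref{passes}), take expectations and use (\ref{errors}). This gives
\begin{equation}\label{count}
\big|\{i\in S:|(Tv)_i|>2\}\big|\leqslant128\,\delta\sum_i\varphi\big((Tv)_i\big)+\eta\|v\|_1,
\end{equation}
where
$$\eta=2\sum_{k\geqslant1}(16/L)^k+2\sum_{k\geqslant2}(4/\Delta)^k+13\log\Delta\sum_{k\geqslant1}kL^{-k}.$$
Note that $\eta\to0$ as $\tau\to0$.

Let $\kappa=\delta^{1/(2-p)}$, and fix $\tau$ so small that $\eta\leqslant\delta\kappa^{p-1}$. Given $x$, write $x=v+u$, where $u$ contains the coordinates of modulus at most $\kappa$. We have $\|Tu\|_2\leqslant\|u\|_2$ and $\varphi(a-b)\leqslant2\varphi(a)+2b^2$. So (\ref{count}) yields
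$$\big|\{i\in S:|(Tx)_i|>3\}\big|\leqslant256\,\delta\sum_i\varphi\big((Tx)_i\big)+65\sum_{|x_j|\leqslant\kappa}x_j^2+\eta\sum_{|x_j|>\kappa}|x_j| .$$
Apply this to $x/\theta$ and integrate against $p\theta^{p-1}d\theta$. We obtain
$$3^{-p}\|R_STx\|_p^p\leqslant\Big(256\,a_p\delta+\frac{65p}{2-p}\kappa^{2-p}+\frac{p}{p-1}\eta\kappa^{1-p}\Big)\|x\|_p^p .$$
The expression in parentheses is at most $\delta$ times a constant depending only on $p$.
\end{proof}

It remains to iterate Proposition \ref{flat}, while thinning out the large entries at the same rate.

\begin{proof}[Proof of Theorem \ref{paving}]
Write $[A]=\max(\|A\|_p,\|A^t\|_p)$. The spectral radius of $A^tA$ is at most $\|A^t\|_p\|A\|_p$, so $\|A\|_2\leqslant[A]$. Put $\rho=2\delta$ and $\alpha=2C_p\delta^{1/p}\geqslant\rho^{1/p}$, with $\delta$ so small that $\alpha<1$.

For $m\geqslant0$, let $G_m$ be the graph in which $i$ and $j$ are adjacent when
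$$\rho^{(m+1)/p}<\max(|t_{ij}|,|t_{ji}|)\leqslant\rho^{m/p}.$$
It has no loops. Its degrees are at most $2\rho^{-m-1}$, since the rows and columns of $T$ have $\ell_p$ norm at most one. Let $T^{(k)}$ be obtained from $T$ by deleting the entries on the edges of $G_0,\dots,G_{k-1}$. Its entries have modulus at most $\alpha^k$.

Choose an integer $d\geqslant2/\rho$ such that $3\log t+\log\mu\leqslant\delta t$ for all $t\geqslant d$. Then choose $\Lambda\geqslant\max(1,1/\tau,2d/\alpha)$. These numbers depend only on $p$ and $\delta$. We construct successively finer partitions of $[n]$. The $k$-th one has at most $(16/\delta)^k$ classes, and each class $X$ satisfies
\begin{equation}\label{invariant}
\big[T^{(k)}_X\big]\leqslant\Lambda\alpha^k,\qquad
\text{the degrees of $G_m$ on $X$ are at most } d\rho^{k-m}\ \text{ for }m\geqslant k.
\end{equation}
For $k=0$ we take the trivial partition.

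Let $X$ be a class of the $k$-th partition. Proposition \ref{flat} applies to $T^{(k)}_X/(\Lambda\alpha^k)$ and to its transpose, which gives two families of tests on $X$. We add a third one. For $l\geqslant1$ and $j\in X$, let $P$ be the neighborhood of $j$ in $G_{k+l}$ restricted to $X$, and let $c=\log(d\rho^{-l})+l$. This family has load at most $\sum_{l\geqslant1}e^{-l}<1$.

Lemma \ref{local} splits $X$ into at most $16/\delta$ sets $S$ which pass all three families. With $t=d\rho^{-l}$, the degrees of $G_{k+l}$ on $S$ are at most
$$\delta t+\log t+l+\log\mu\leqslant\delta t+3\log t+\log\mu\leqslant2\delta t=d\rho^{1-l}.$$
The matrix $T^{(k)}_S-T^{(k+1)}_S$ has at most $d$ nonzero entries in each row and column, each of modulus at most $\alpha^k$. Hence
$$\big[T^{(k+1)}_S\big]\leqslant\tfrac\alpha2\,\Lambda\alpha^k+d\alpha^k\leqslant\Lambda\alpha^{k+1}.$$
This proves (\ref{invariant}) for $k+1$.

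Stop at the first $k$ with $\Lambda\alpha^k\leqslant\e$. For $m<k$, the graph $G_m$ has degrees at most $d$ on each class, by (\ref{invariant}) at step $m$. So each class splits into $kd+1$ sets $\sigma$ which contain no edge of $G_0,\dots,G_{k-1}$. For these sets $T_\sigma=T^{(k)}_\sigma$, and therefore $[T_\sigma]\leqslant\e$.

The number of blocks is at most $(kd+1)(16/\delta)^k$, where
$$k\leqslant1+\frac{\log(\Lambda/\e)}{\log(1/\alpha)}.$$
Since $\log(16/\delta)/\log(1/\alpha)\to p$ as $\delta\to0$, it suffices to fix $\delta$ small enough in terms of $p$ and $\gamma$.
\end{proof}

\begin{Rq}\rm
Theorem \ref{main} and the fractional statement in Corollary \ref{fractional} give the exact order in $\e$. For partitions we fall short of this in two respects. We do not know whether $\gamma$ can be taken to be $0$ in Theorem \ref{paving}. Nor do we know whether $C_p\e^{-2}$ blocks suffice for all matrices, that is, whether $\log n$ can be removed from Corollary \ref{fractional}.
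\end{Rq}

\end{document}
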